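\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Edge States on a Finite Hall Cylinder:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}_\Lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
We consider an electron in a uniform magnetic field and a weak random potential, on a cylinder of circumference $L$ closed by two walls a distance $L$ apart. Ferrari and Macris proved that, with large probability, the levels in the first bulk gap split into two families. Each family is very close to the spectrum of one wall, and its velocities stay away from zero as $L$ grows. We give a short, self-contained proof based on the eigenvalue equation and first order perturbation theory. It needs no Green function estimate, resolvent expansion, spectral averaging theorem or index theory. It also removes the non-degeneracy hypothesis of the original theorem, so that symmetric walls are allowed.
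\end{abstract}

\section{Introduction}

This paper concerns the energy levels of a disordered quantum Hall sample of finite size. Halperin \cite{H} argued that the levels lying between two Landau bands belong to states which run along the boundary and carry a current, and that weak disorder does not destroy this current.

For a half-plane, this picture was established by positive commutator methods in \cite{MMP}, \cite{dBP} and \cite{FGW}. With two boundaries the particle can tunnel from one side to the other. In a strip, edge states are known to survive for a long time \cite{CHS}, and currents of suitably chosen states in strips and cylinders are estimated in \cite{HS}. On a finite cylinder the spectrum is discrete, and one may ask whether every eigenfunction carries a current. This can fail when a left level is in resonance with a right one. Ferrari and Macris \cite{FM} showed that, with large probability, it does not fail in the first gap. Energies inside the first Landau band are treated in \cite{FM1}.

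The proof in \cite{FM} is the only one we know. It combines a Wegner estimate, obtained from trace norm bounds and spectral averaging as in \cite{CH}, with a resolvent decoupling formula, pointwise bounds on the Landau Green function, and contour integrals for the spectral projectors. It also takes from \cite{M} a lower bound on the level spacing for one wall, whose proof uses the adiabatic theorem and the relative index of projections.

Our argument starts from the positivity of the velocity at a single wall, and then has three steps.
\begin{enumerate}
\item The levels of one wall move monotonically with a flux through the cylinder. By continuity in the disorder, each energy in the gap is a level for exactly one flux modulo $2\pi$. This gives the level spacing.
\item A simple level is a smooth monotone function of each random coupling. One of its partial derivatives is at least $cL^{-4}$, and a change of variables gives a Wegner estimate. Left and right levels are therefore unlikely to be close.
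\item Eigenfunctions decay away from the walls. After a cutoff they are approximate eigenfunctions of the one-wall problems, and conversely. The spectral theorem then compares both energies and velocities.
\end{enumerate}
Step 2 also works at the unperturbed levels, where the Wegner estimate of \cite{FM} degenerates. This is why their hypothesis on the walls can be dropped. In particular we obtain the case of symmetric walls, which they conjectured.

Several ideas are borrowed. The comparison with two independent one-wall Hamiltonians is that of \cite{FM}, and so is the remark that an eigenfunction far from the unperturbed spectrum must feel the impurities. Deriving the spacing from a count of flux crossings is due to Macris \cite{M}; we replace his index computation by an elementary form of the homotopy invariance of spectral flow. The velocity bound refines the expansion used in \cite[Appendix B]{FM} and \cite{M}. The change of variables in step 2 goes back to Wegner \cite{W}. Step 3 uses a decay estimate of Combes--Thomas type \cite{CT} and the usual quasimode argument for multiple wells \cite{HSj}.

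Section 2 defines the model and states the theorem. Section 3 proves the level spacing, the Wegner estimate and the decoupling, and Section 4 completes the proof. The appendices contain a lemma on the spectral branches, the velocity bound, and a comment on the hypothesis of \cite{FM}.

\section{The Model and Main Result}

On $L^2(\R\times[-\frac L2,\frac L2])$, with periodic boundary conditions in $y$, let
\[
H_\omega=H_L+U_\ell+U_r+V_\omega,\qquad
H_L=\tfrac12p_x^2+\tfrac12v_y^2,\qquad v_y=p_y-Bx+\tfrac{\Phi}{L}.
\]
Here $B>0$, and the spectrum of $H_L$ is $\{(n+\frac12)B: n\geq0\}$. The theorem of \cite{FM} is stated for flux $\Phi=0$; our estimates are uniform in $\Phi\in\R$. The walls are
\[
U_\ell(x)=u_\ell(-x-\tfrac L2),\qquad U_r(x)=u_r(x-\tfrac L2).
\]
The fixed profiles $u_\ell,u_r$ are continuous and nondecreasing, vanish on $(-\infty,0]$, and tend to $+\infty$. The smoothness and the power bounds assumed in \cite{FM} are not needed. The random potential is
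\[
V_\omega=\sum_{i\in\Lambda}X_i(\omega)V_i,\qquad V_i=V(\,\cdot-i),\qquad
\Lambda=\Z^2\cap[-\tfrac L2,\tfrac L2]^2 .
\]
The function $V\not\equiv0$ is continuous, satisfies $0\leq V\leq V_0$, and is supported in the open disc of radius $\frac14$ about the origin. (For $V\equiv0$ see Appendix C.) The $X_i$ are independent, with a common bounded density $h$ on $[-1,1]$, and $\Prob$ is their joint law. Thus $|V_\omega|\leq V_0\chi$, where $\chi(x)$ is the indicator function of $\{\dist(x,\Z)<\frac14\}$.

The one-wall Hamiltonians are
\[
H_\alpha^0=H_L+U_\alpha,\qquad H_\alpha=H_\alpha^0+V_\omega^\alpha,\qquad
V_\omega^\alpha=\sum_{i\in\Lambda_\alpha}X_iV_i\qquad(\alpha=\ell,r).
\]
Here $D=\sqrt L$, $\Lambda_r=\{(n,m)\in\Lambda: n\geq\frac L2-\frac{3D}4-1\}$ and $\Lambda_\ell=-\Lambda_r$. All operators are defined by their quadratic forms. The rotation $(x,y)\mapsto(-x,-y)$ exchanges the roles of the walls and reverses the signs of $\Phi$ and of the velocity. It is therefore enough to prove one-wall statements for $\alpha=r$.

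We use the energy intervals $\Delta\subset\Delta_\varepsilon\subset G$ given by
\[
\Delta=(B-\delta,B+\delta),\quad
\Delta_\varepsilon=(\tfrac B2+V_0+\varepsilon,\tfrac{3B}2-V_0-\varepsilon),\quad
G=(\tfrac B2+V_0,\tfrac{3B}2-V_0).
\]
The average velocity of a normalized eigenfunction $\psi$ with eigenvalue $E$ is $J_E=(\psi,v_y\psi)$. For each of our Hamiltonians, and $E\in G$,
\begin{equation}\label{energy}
\|p_x\psi\|^2+\|v_y\psi\|^2\leq2(E+V_0)\leq3B .
\end{equation}

We recall the structure of $H_r^0$ (see \cite{MMP} and Appendix A). After moving the wall to the origin and expanding in Fourier modes in $y$, it becomes the direct sum of the operators
\begin{equation}\label{fiber}
\hh(k)=\tfrac12p_x^2+\tfrac12(k-Bx)^2+u_r(x),\qquad k\in\tfrac{2\pi\Z+\Phi}{L}-\tfrac{BL}2 .
\end{equation}
For $k\in\R$, let $\lambda_0(k)<\lambda_1(k)<\dots$ be the eigenvalues of $\hh(k)$, and $\varphi_{n,k}$ its real normalized eigenfunctions, with $\varphi_{0,k}>0$. The branch $\lambda_0$ increases strictly from $\frac B2$ to $+\infty$, and all other branches are at least $\frac{3B}2$. The spectrum of $H_r^0$ in $G$ is therefore discrete. By Weyl's theorem the same holds after adding a bounded potential of compact support. The operator $H_\omega$ has compact resolvent.

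\begin{thm}\label{main}
There is $V_*>0$, depending only on $B,u_\ell,u_r$, with the following property. Let $V_0\leq V_*$, $\varepsilon>0$ and $0<\delta<\frac B2-V_0-\varepsilon$. Then there are $\mu,j,\bar L>0$ and, for every $L>\bar L$, an event $\hat\Omega$ with
\[
\Prob(\hat\Omega)\geq1-e^{-\mu\sqrt B\sqrt L},
\]
on which the spectrum of $H_\omega$ in $\Delta$ is simple and is the disjoint union of two sets $\Sigma_\ell,\Sigma_r$ such that:
\begin{itemize}
\item[a)] For $\alpha=\ell,r$ there is a bijection $E\mapsto\cE$ from $\sigma(H_\alpha)\cap\Delta$ onto $\Sigma_\alpha$ with
\[
|\cE-E|\leq e^{-\mu\sqrt B\sqrt L}.
\]
\item[b)] The corresponding average velocities satisfy
\[
|J_\cE-J_E|\leq e^{-\mu\sqrt B\sqrt L}.
\]
\end{itemize}
Moreover $J_\cE\leq-j/2$ on $\Sigma_\ell$ and $J_\cE\geq j/2$ on $\Sigma_r$.
\end{thm}

The probability exceeds $1-L^{-\nu}$ for any fixed $\nu$ once $L$ is large, so this contains Theorem 1 of \cite{FM}. Note that $V_*$ does not depend on $\varepsilon$ or $\delta$.

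We shall use the following facts from perturbation theory \cite[Chapter VII]{K}. Let $K$ be a self-adjoint family depending polynomially on real parameters, through terms of relative bound zero. Near an isolated eigenvalue of multiplicity $p$ there remain exactly $p$ eigenvalues, which are continuous in the parameters. As functions of one parameter, they and their normalized eigenfunctions can be chosen analytic, and then $E'=(\psi,K'\psi)$ (the Feynman--Hellmann formula).

Below, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $L$, $\Phi$, $\omega$ or the energy.

\section{Level Spacing, Wegner Estimate and Decoupling}

The smallness of $V_0$ enters only through the following bound, which is proved in Appendix B.

\begin{prop}\label{velocity}
There is $V_*>0$, depending only on $B,u_\ell,u_r$, such that for each $V_0\leq V_*$ there is $j>0$ with the following property. For all $L$ and $\Phi$, and every real potential $W$ with $|W|\leq V_0\chi$, each normalized eigenfunction of $H_r^0+W$ with eigenvalue in $G$ satisfies $(\psi,v_y\psi)\geq j$. For $H_\ell^0+W$ one has $(\psi,v_y\psi)\leq-j$.
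\end{prop}

From now on $V_0\leq V_*$. We first deduce the level spacing.

\begin{prop}\label{spacing}
For every $\omega$, the eigenvalues of $H_\alpha$ in $G$ are simple and differ from each other by at least $2\pi j/L$.
\end{prop}

\begin{proof}
Let $K(t,\Phi)=H_r^0+tV_\omega^r$ for $0\leq t\leq1$. By Proposition \ref{velocity} and the Feynman--Hellmann formula, its eigenvalues in $G$ increase with $\Phi$ at a rate of at least $j/L$. Multiplication by $e^{2\pi iy/L}$ shows that $K(t,\Phi+2\pi)$ is unitarily equivalent to $K(t,\Phi)$. Fix $E\in G$ and count the crossings of this energy:
\[
N(t)=\sum_{\Phi\in\R/2\pi\Z}\dim\ker\bigl(K(t,\Phi)-E\bigr).
\]
We have $N(0)=1$, since $\lambda_0$ takes the value $E$ exactly once and the other branches never do.

We claim that $N$ is locally constant. Suppose $E$ has multiplicity $p$ at $(t_0,\Phi_0)$. For $(t,\Phi)$ near this point there are exactly $p$ eigenvalues near $E$. Listed in increasing order, they are continuous in $(t,\Phi)$ and strictly increasing in $\Phi$. So, for a small $\tau>0$, they are all below $E$ at $(t_0,\Phi_0-\tau)$ and all above $E$ at $(t_0,\Phi_0+\tau)$. This remains true for $t$ near $t_0$, and then each of them crosses $E$ exactly once in $(\Phi_0-\tau,\Phi_0+\tau)$. In particular the crossing points at $t_0$ are isolated, hence finite in number. On the compact complement of these intervals, $E$ stays in the resolvent set for $t$ near $t_0$. This proves the claim.

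Hence $N(1)=1$: \emph{each energy in $G$ is an eigenvalue of $H_r$ for exactly one flux modulo $2\pi$, and it is simple.} Now let $E<E'$ be eigenvalues in $G$ at the same flux. Follow $E$ as the flux increases. It reaches $E'$ after a positive increment of at most $L(E'-E)/j$. This increment must be a multiple of $2\pi$, so $E'-E\geq2\pi j/L$.
\end{proof}

Once the levels are known to be simple and separated, the Wegner estimate reduces to calculus in one variable.

\begin{prop}\label{wegner}
For $L$ large, all $E\in\Delta_\varepsilon$ and all $\gamma>0$,
\[
\Prob\{\dist(E,\sigma(H_\alpha))\leq\gamma\}\leq CL^7\gamma .
\]
\end{prop}

\begin{proof}
Put $s=\pi j/L$ and take $L$ so large that $3s<\varepsilon$. We may assume $\gamma<s/2$, since otherwise the bound is trivial. Let $I=[E-\gamma,E+\gamma]$.

(1) \emph{Every eigenfunction feels some impurity.} Let $H_r\psi=E'\psi$ with $E'\in I$ and $\|\psi\|=1$. Put $S=\sum_{i\in\Lambda_r}V_i$, so that $(V_\omega^r)^2\leq V_0S$. Let $\phi$ be the spectral component of $\psi$ for $H_r^0$ in the interval $(E'-s,E'+s)\subset G$. Then
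\[
\|\psi-\phi\|\leq s^{-1}\|(H_r^0-E')\psi\|=s^{-1}\|V_\omega^r\psi\|\leq CL\|S^{1/2}\psi\| .
\]
By Proposition \ref{spacing} with all $X_i=0$, this interval contains at most one level of $H_r^0$. Thus
\[
|\phi(x,y)|^2=L^{-1}\|\phi\|^2\,\varphi_{0,k}(x-\tfrac L2)^2
\]
for some $k$ in the compact set $\lambda_0^{-1}(\overline G)$. For such $k$ we have $\varphi_{0,k}\geq c$ on $[-3,0]$. At least $L/2$ of the bumps $V_i$, $i\in\Lambda_r$, lie entirely in $[\frac L2-3,\frac L2]\times[-\frac L2,\frac L2]$, and $\int V>0$. Therefore $\|\phi\|\leq C\|S^{1/2}\phi\|$, and
\[
1\leq\|\phi\|+\|\psi-\phi\|\leq C\|S^{1/2}\psi\|+C\|\psi-\phi\|\leq CL\|S^{1/2}\psi\| .
\]
Since $|\Lambda_r|\leq L^2$, there is a site $i\in\Lambda_r$ with
\begin{equation}\label{feel}
(\psi,V_i\psi)\geq cL^{-4}.
\end{equation}

(2) \emph{Varying one coupling.} Let $A_i$ be the event that some normalized eigenfunction with eigenvalue in $I$ satisfies \eqref{feel}. Freeze all couplings except $t=X_i$, and divide $[-1,1]$ into at most $CL$ intervals $T$ of length at most $s/(4V_0)$.

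Suppose $A_i$ occurs at some $t_0\in T$, with eigenvalue $E_0\in I$. This eigenvalue is simple, and the rest of the spectrum is at distance at least $2s$. On $T$ the operator changes by at most $s/4$ in norm. So for all $t\in T$ there is exactly one eigenvalue $E(t)$ in $(E_0-s,E_0+s)\supset I$. It is analytic, with derivative $(\psi_t,V_i\psi_t)\geq0$. Consequently
\[
cL^{-4}\,\bigl|\{t\in T: A_i\text{ occurs}\}\bigr|
\leq\int_{\{t\in T:\,E(t)\in I\}}\frac{dE}{dt}\,dt\leq2\gamma .
\]
Summing over $T$ gives $\Prob(A_i)\leq C\|h\|_\infty L^5\gamma$. By (1), summing over $i$ finishes the proof.
\end{proof}

The last ingredient is the decay of eigenfunctions away from the walls. For $K=H_\omega$, $H_\ell$ or $H_r$, let $d(x)$ be the distance from $x$ to $\{|x|\geq\frac L2\}$, $\{x\leq-\frac L2\}$ or $\{x\geq\frac L2\}$, respectively.

\begin{prop}\label{decay}
If $K\psi=E\psi$ with $E\in\Delta_\varepsilon$ and $\|\psi\|=1$, then for $t\geq0$
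\[
M(t):=\Bigl(\int_{d(x)>t}|\psi|^2+|\partial_x\psi|^2\Bigr)^{1/2}\leq Ce^{-ct}.
\]
\end{prop}

\begin{proof}
Let $W$ be the random potential in $K$ and put $A=H_L+W-E$. Since $\dist(E,\sigma(H_L))\geq V_0+\varepsilon$, for $f$ in the domain of $H_L$ we have
\[
\varepsilon\|f\|\leq\|Af\|,\qquad
\|\partial_xf\|^2\leq2(f,Af)+3B\|f\|^2\leq C\|Af\|^2 .
\]
For $R\geq1$, choose a smooth $g(x)\in[0,1]$ which vanishes where $d\leq t$, equals $1$ where $d>t+R$, and satisfies $|g'|+|g''|\leq C/R$. The walls vanish on the support of $g$, so $A(g\psi)=-g'\partial_x\psi-\frac12g''\psi$. Taking $f=g\psi$ gives $M(t+R)\leq CM(t)/R$. Fix $R$ with $C/R\leq\frac12$ and iterate, starting from the bound $M(0)\leq C$ given by \eqref{energy}.
\end{proof}

Let $g_r(x)\in[0,1]$ be a translate of a fixed smooth step, equal to $0$ for $x\leq\frac L2-\frac D2-1$ and to $1$ for $x\geq\frac L2-\frac D2$. Put $g_\ell(x)=g_r(-x)$. For large $L$ the potentials of $H_\omega$ and $H_\alpha$ agree on the support of $g_\alpha$. The commutator $[p_x^2,g_\alpha]$ is of first order and is supported at distance at least $D/2$ from the walls. Proposition \ref{decay} therefore provides a number
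\begin{equation}\label{gamma}
\gamma=Ce^{-c\sqrt L}
\end{equation}
such that, for normalized eigenfunctions with eigenvalues in $\Delta$,
\begin{align}
H_\omega\psi=\cE\psi&\ \Longrightarrow\
\|(H_\alpha-\cE)g_\alpha\psi\|\leq\gamma^2,\quad\|\psi-g_\ell\psi-g_r\psi\|\leq\gamma^2,\label{down}\\
H_\alpha\phi=E\phi&\ \Longrightarrow\
\|(H_\omega-E)g_\alpha\phi\|\leq\gamma^2,\quad\|\phi-g_\alpha\phi\|\leq\gamma^2.\label{up}
\end{align}

\section{Eigenfunction Estimates and the Proof of Theorem \ref{main}}

Take $L$ large and $\gamma$ as in \eqref{gamma}. Write $\alpha'$ for the wall opposite to $\alpha$. Let $\hat\Omega$ be the event that, for $\alpha=\ell,r$,
\begin{itemize}
\item[(i)] $\dist(B\pm\delta,\sigma(H_\alpha))>\gamma$;
\item[(ii)] $\dist(E,\sigma(H_{\alpha'}))>\gamma$ for every $E\in\sigma(H_\alpha)\cap\Delta$.
\end{itemize}
The sets $\Lambda_\ell$ and $\Lambda_r$ are disjoint, so $H_\ell$ and $H_r$ are independent. By Proposition \ref{spacing}, $H_\alpha$ has at most $CL$ levels in $\Delta$. Conditioning on $H_\alpha$ and applying Proposition \ref{wegner} to each of them, and also to $B\pm\delta$, we get
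\begin{equation}\label{prob}
\Prob(\hat\Omega)\geq1-CL^8\gamma .
\end{equation}
Fix $\omega\in\hat\Omega$. By (ii) and Proposition \ref{spacing}, every eigenvalue of $H_\ell\oplus H_r$ in $\Delta$ is simple and lies at distance more than $\gamma$ from the rest of the spectrum.

Let $\psi$ be a normalized eigenfunction of $H_\omega$ with eigenvalue $\cE\in\Delta$. By \eqref{down}, $\|g_\alpha\psi\|\geq\frac13$ for some $\alpha$, and hence $H_\alpha$ has an eigenvalue $E$ with
\begin{equation}\label{a}
|\cE-E|\leq3\gamma^2 .
\end{equation}
By (i), $E\in\Delta$. The rest of the spectrum of $H_\ell\oplus H_r$ is at distance at least $\gamma/2$ from $\cE$. So $\alpha$ and $E$ are determined by $\cE$, and we call $E$ the partner of $\cE$. Let $\phi$ be its normalized eigenfunction. The spectral theorem and \eqref{down} give, with $z=(\phi,g_\alpha\psi)$,
\[
\|g_\alpha\psi-z\phi\|\leq2\gamma,\qquad\|g_{\alpha'}\psi\|\leq2\gamma .
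\]
Thus $\|\psi-z\phi\|\leq5\gamma$. Choosing the phase of $\psi$ so that $z\geq0$, we obtain
\begin{equation}\label{close}
\|\psi-\phi\|\leq10\gamma .
\end{equation}

Two orthonormal vectors cannot both satisfy \eqref{close}. Hence the eigenvalues of $H_\omega$ in $\Delta$ are simple and have distinct partners. Conversely, let $E\in\sigma(H_\alpha)\cap\Delta$. By \eqref{up}, $H_\omega$ has an eigenvalue within $2\gamma^2$ of $E$. It lies in $\Delta$ by (i), and its partner is $E$. Let $\Sigma_\alpha$ be the set of eigenvalues whose partner belongs to $H_\alpha$. We have then the required bijections, and \eqref{a} bounds the difference of the energies.

For the velocities, \eqref{energy} and \eqref{close} give
\begin{equation}\label{b}
|J_\cE-J_E|\leq\|\psi-\phi\|\bigl(\|v_y\psi\|+\|v_y\phi\|\bigr)\leq20\sqrt{3B}\,\gamma .
\end{equation}
By \eqref{gamma}, the errors in \eqref{prob}, \eqref{a} and \eqref{b} are below $e^{-\mu\sqrt B\sqrt L}$ for a small $\mu>0$ and all large $L$. The last assertion of the theorem follows from \eqref{b} and Proposition \ref{velocity}. \qed

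\appendix

\section{The spectral branches}

In the variable $\xi=x-k/B$, the operator \eqref{fiber} reads
\[
\hh(k)=-\tfrac12\partial_\xi^2+\tfrac12B^2\xi^2+u_r(\xi+k/B).
\]
Its eigenvalues are simple. By the min-max principle, $\lambda_n$ is nondecreasing, is at least $(n+\frac12)B$, and tends to $+\infty$ as $k\to+\infty$. By perturbation theory it is analytic, with
\begin{equation}\label{FH}
\lambda_n'(k)=\int(k-Bx)\,\varphi_{n,k}^2\,dx\geq0 .
\end{equation}
As $k\to-\infty$ the wall recedes, and trial functions of compact support show that $\lambda_n(k)\to(n+\frac12)B$. The eigenfunctions stay bounded in the form norm of the oscillator, and every limit point solves the oscillator equation. So, up to sign, $\varphi_{n,k}$ tends to the $n$-th Hermite function of $\xi$, in $L^2$ and locally uniformly.

\begin{lem}\label{branches}
There are $\rho\in(0,\frac B2)$ and $\theta\in(0,\frac18)$ such that:
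\begin{itemize}
\item[(i)] Two eigenvalues of $\hh(k)$ below $2B$ differ by at least $2\rho$.
\item[(ii)] If $\lambda_n(k)\leq2B$, then $\int_I\varphi_{n,k}^2\geq8\theta$ for every interval $I\subset\{|\xi|\leq1\}$ of length $\frac12$.
\item[(iii)] We have $\lambda_0'>0$, and $m(a)/a\to\infty$ as $a\downarrow0$, where
\[
m(a)=\min\{\lambda_0'(k):\tfrac B2+a\leq\lambda_0(k)\leq\tfrac{3B}2\}.
\]
\end{itemize}
\end{lem}

\begin{proof}
The condition $\lambda_n(k)\leq2B$ forces $n\leq1$ and confines $k$ to a compact subset of $[-\infty,\infty)$. On this set the quantities in (i) and (ii) are continuous. They are positive, because the eigenvalues are simple and an eigenfunction cannot vanish on an interval. This proves (i) and (ii).

For (iii), write $\varphi=\varphi_{0,k}$ and $a=\lambda_0(k)-\frac B2>0$, and let $f=(B/\pi)^{1/4}e^{-B\xi^2/2}$. The Wronskian $Q=\varphi f'-\varphi'f$ is integrable and satisfies
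\[
Q'=2\bigl(a-u_r(\xi+k/B)\bigr)\varphi f .
\]
Thus $Q$ first increases and then decreases. It follows that $Q(\pm\infty)=0$ and $Q\geq0$. Also $Q(\xi)=2a\int_{-\infty}^\xi\varphi f$ for $\xi\leq-k/B$. Since $f'/f=k-Bx$ and $\int\varphi\varphi'=0$, formula \eqref{FH} gives
\[
\lambda_0'(k)=\int_\R\frac\varphi f\,Q\,d\xi
\geq2a\int_{-\infty}^{-k/B}\frac{\varphi(\xi)}{f(\xi)}\Bigl(\int_{-\infty}^\xi\varphi f\Bigr)d\xi>0 .
\]
As $k\to-\infty$ the last integrand tends to $\int_{-\infty}^\xi f^2$, whose integral over $\xi\in\R$ is infinite. By Fatou's lemma, $\lambda_0'/(\lambda_0-\frac B2)\to\infty$. As $\lambda_0'$ has a positive minimum on every compact interval, (iii) follows.
\end{proof}

Part (ii) and the limit in (iii) are needed only to make $V_*$ independent of $\varepsilon$ and $\delta$. Much finer asymptotics of the branches are known for a Dirichlet wall \cite{HPS}.

\section{Average velocity at a single wall}

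We prove Proposition \ref{velocity}. Let $V_0\leq2\theta\rho$, and let $(H_r^0+W)\psi=E\psi$ with $E\in G$ and $\|\psi\|=1$. Let $\phi$ be the spectral component of $\psi$ for $H_r^0$ in $(E-\rho,E+\rho)$. Since $\|(H_r^0-E)\psi\|=\|W\psi\|\leq V_0$, we have
\[
\|\psi-\phi\|\leq V_0/\rho\leq2\theta .
\]
By Lemma \ref{branches}(i), each fiber $k$ contributes at most one eigenfunction $\varphi_{n(k),k}$ to $\phi$. Call its coefficient $b_k$. The operators $v_y$ and $\chi$ do not mix the fibers, so
\begin{equation}\label{diag}
(\phi,v_y\phi)=\sum_k|b_k|^2\lambda_{n(k)}'(k),\qquad\|\chi\phi\|^2\leq1-8\theta .
\end{equation}
The second relation follows from Lemma \ref{branches}(ii), because every interval of length $2$ contains an interval of length $\frac12$ on which $\chi=0$. It improves our first bound to
\[
\|(H_r^0-E)\psi\|\leq V_0\|\chi\psi\|\leq V_0(1-4\theta+2\theta)=(1-2\theta)V_0 .
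\]
By Chebyshev's inequality, the levels of $H_r^0$ within $(1-\theta)V_0$ of $E$ carry a part of $\|\psi\|^2$ which is at least $1-(1-2\theta)^2/(1-\theta)^2\geq\theta$. These levels all contribute to $\phi$. They lie in $(\frac B2+\theta V_0,\frac{3B}2)$, hence on the lowest branch. No term of the sum in \eqref{diag} is negative, so $(\phi,v_y\phi)\geq\theta\,m(\theta V_0)$.

Finally, $\|v_y\phi\|^2$ and $\|v_y\psi\|^2$ are both at most $2(\psi,H_r^0\psi)\leq3B$. Therefore
\[
(\psi,v_y\psi)\geq\theta\,m(\theta V_0)-2\sqrt{3B}\,V_0/\rho .
\]
By Lemma \ref{branches}(iii), the right side is positive for all $V_0$ below some $V_*$ that depends only on $B$ and $u_r$. We take it as $j$. For both walls we use the smaller of the two values of $V_*$ and of $j$. \qed

\section{The non-degeneracy hypothesis}

Hypothesis 1 of \cite{FM} requires the spectra of $H_\ell^0$ and $H_r^0$ in $\Delta_\varepsilon$ to be at distance at least $d_0/L$ from each other, for some $d_0>0$. We have not used it, because any $V\not\equiv0$ separates the two spectra with large probability.

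If $V\equiv0$ there is no disorder. The hypothesis then supplies condition (ii) of Section 4 directly, and Proposition \ref{wegner} is not needed. The same proof gives a) and b), except that a level within $3\gamma^2$ of an endpoint of $\Delta$ may be paired with one just outside $\Delta$. This exception is inherent in the case $V\equiv0$: the second wall raises every level, so a level of $H_\alpha^0$ lying exactly at $B-\delta$ is pushed into $\Delta$.

\end{document}
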